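\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Spaces}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Bone}{\mathrm{B}\mathbf{1}}
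\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catt}{\mathbf{Cat}}
\newcommand{\CAT}{\widehat{\mathrm{Cat}}{}}
\newcommand{\CATt}{\widehat{\mathbf{Cat}}{}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\PrtL}{\mathbf{Pr}^{\mathrm{L}}}
\newcommand{\PriL}{\mathrm{Pr}^{\mathrm{iL}}}
\newcommand{\PrtiL}{\mathbf{Pr}^{\mathrm{iL}}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\ENR}{\widehat{\mathrm{Enr}}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Funt}{\mathbf{Fun}}
\newcommand{\Zlax}{\mathcal{Z}^{\mathrm{lax}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
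\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}

\title{Rigidity of the \texorpdfstring{$\infty$}{infinity}-Categorical Enriched Yoneda Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Moshe made the Yoneda embedding of $\VV$-enriched $\infty$-categories into a natural transformation, for any presentably monoidal $\VV$.
We classify all natural transformations with the same source and target: each is $(\infty,2)$-natural in a unique way, and together they form the lax Drinfeld center of $\VV$.
In contrast to the unenriched case, the Yoneda embedding is in general not determined by its values on objects.
We show that it becomes unique when it is also required to be natural in $\VV$.
The main tool is that, for functors out of an $(\infty,2)$-category with tensors or cotensors by $[1]$, being an $(\infty,2)$-functor is a property.
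Finally, we determine all equivalences between $\infty$-categories of enriched $\infty$-categories.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{$2$-Naturality}

This paper determines how much choice is involved in making the enriched Yoneda embedding natural.
We say category for $\infty$-category and $2$-category for $(\infty,2)$-category, and ``unique'' means that the space of choices is contractible.
Let $\VV\in\Alg(\PrL)$ be a presentably monoidal category.
Write $\iota\colon\Cat^\VV\to\CAT^\VV$ for the inclusion of small $\VV$-categories in large ones, and put $\PrL_\VV:=\LMod_\VV(\PrL)$.
Heine's functor $\chi\colon\PrL_\VV\to\CAT^\VV$ regards a module as an enriched category \cite{Hei}.
A morphism of $\PrL_\VV$ is \emph{internally left adjoint} if its right adjoint preserves colimits and is $\VV$-linear; these morphisms form a subcategory $\PriL_\VV$.
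An object $m\in\MM$ is \emph{atomic} if $-\otimes m\colon\VV\to\MM$ is internally left adjoint, and $\MM^\at\subset\chi\MM$ is the full $\VV$-subcategory of atomic objects.
Our starting point is the following result of Ben-Moshe.

\begin{thm}[{\cite[Theorems 3.6 and 5.20]{BM}}]\label{bm}
Enriched presheaves form a functor $\PP\colon\Cat^\VV\to\PrL_\VV$, and Hinich's Yoneda embeddings form a natural transformation $\yon\colon\iota\Rightarrow\chi\PP$.
It is a \emph{partial unit}, meaning that it induces isomorphisms
\[
\Map(\PP\CC,\MM)\iso\Map(\CC,\chi\MM),\qquad \CC\in\Cat^\VV,\quad \MM\in\PrL_\VV.
\]
These restrict to an adjunction $\PP\colon\Cat^\VV\rightleftarrows\PriL_\VV:(-)^\at$.
\end{thm}

All the categories here underlie $2$-categories, which we write in boldface.
Whether the two adjunctions lift to these is \cite[Question 1.7]{BM}.
They do, and in only one way.

\begin{theorem}[Theorem \ref{two-adj}]\label{A}
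Each of $\iota$, $\PP$, $\chi$, $\chi\PP$ and $(-)^\at$ has a unique enhancement to a $2$-functor, and $\yon$ has a unique enhancement to a $2$-natural transformation.
It induces a $2$-natural equivalence $\Fun^{\mathrm L}_\VV(\PP\CC,\MM)\simeq\Fun_\VV(\CC,\chi\MM)$ and an adjunction of $2$-categories
\[
\PP\colon\Catt^\VV\rightleftarrows\PrtiL_\VV:(-)^\at.
\]
\end{theorem}

The uniqueness comes from a general fact about $2$-categories.
Call a functor between the underlying categories of two $2$-categories \emph{admissible} if it preserves adjunctions with invertible unit and adjunctions with invertible counit (Definition \ref{adm}).
This condition can be checked in homotopy $2$-categories.

\begin{theorem}[Theorem \ref{auto}]\label{B}
Let $\bA$ be a $2$-category with tensors by $[1]$, or with cotensors by $[1]$, and let $A$ be its underlying category.
For every $2$-category $\bB$, the restriction
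\[
\Funt(\bA,\bB)\to\Funt(A,\bB)
\]
is $2$-fully faithful, and its essential image consists of the admissible functors.
\end{theorem}

The functors are not assumed to preserve the (co)tensors.

\subsubsection{Classification}

For $\VV=\Spaces$, the category of spaces, the Yoneda embedding is the only natural transformation with its value at the one-point category \cite{BM2,Len}.
We show that this fails for general $\VV$ by computing all natural transformations $\iota\Rightarrow\chi\PP$.
The answer is the \emph{lax Drinfeld center} $\Zlax(\VV)$ (Definition \ref{center}).
Informally, its objects are objects $z\in\VV$ with coherent maps $v\otimes z\to z\otimes v$, which need not be invertible.
Let $\Bone$ be the $\VV$-category freely generated by one object, so that $\PP(\Bone)\simeq\VV$.

\begin{theorem}[Theorem \ref{classify}, Propositions \ref{units} and \ref{fiber}]\label{C}
There is an equivalence of categories
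\[
\Nat(\iota,\chi\PP)\simeq\Zlax(\VV),
\]
under which $z$ corresponds to a transformation given on objects by $x\mapsto z\otimes\yon(x)$. Moreover:
\begin{enumerate}
\item The partial units correspond to the invertible objects of the Drinfeld center of $\VV$.
\item The space of transformations whose component at $\Bone$ is identified with that of $\yon$ is the space $\End^\otimes(\id_\VV)$ of monoidal endomorphisms of the identity of $\VV$.
\end{enumerate}
\end{theorem}

So $\yon$ is determined by its component at $\Bone$ if and only if $\End^\otimes(\id_\VV)$ is contractible.
This holds for spectral categories and for dg categories, and fails for graded linear categories (Examples \ref{positive} and \ref{graded}).

\subsubsection{Varying the Enrichment}

Uniqueness is restored for all $\VV$ at once if we ask for more naturality.
Let $\Enr$ and $\ENR$ be the categories of pairs $(\VV,\CC)$, where $\VV\in\Alg(\PrL)$ and $\CC$ is a small, respectively large, $\VV$-category.

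\begin{theorem}[Theorem \ref{global}]\label{D}
The Yoneda embeddings form a natural transformation $\iota\Rightarrow\chi\PP$ of functors $\Enr\to\ENR$ over $\Alg(\PrL)$.
It is the unique such transformation whose component at $(\Spaces,\pt)$ picks out a contractible space.
\end{theorem}

Lastly, we show that $\VV$, and with it the whole of Theorem \ref{A}, can be recovered from the $2$-category $\Catt^\VV$.
The category $\Cat^\VV$ remembers slightly less, since one can pass to opposite categories in a single factor of a product decomposition of $\VV$.

\begin{theorem}[Theorem \ref{recon}]\label{E}
Let $\VV,\WW\in\Alg(\PrL)$.
Every equivalence $\Phi\colon\Cat^\VV\iso\Cat^\WW$ preserves $\Bone$.
The space of equivalences together with an isomorphism $\Phi(\Bone)\simeq\Bone$ is
\[
\coprod_{\WW\simeq\WW_1\times\WW_2}\Eq^\otimes(\VV,\WW_1\times\WW_2^\rev),
\]
where the coproduct is over the decompositions of $\WW$ as an ordered product of monoidal categories, and $\Eq^\otimes$ is the space of monoidal equivalences.
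The corresponding space of $2$-equivalences $\Catt^\VV\iso\Catt^\WW$ is $\Eq^\otimes(\VV,\WW)$.
\end{theorem}

\subsection{Relation to Previous Work}

Several of the questions in \cite{BM} have since been addressed.
Heine compared the two functorialities of presheaves \cite{HeiBi}, and the monoidality of $\PP$ is due to Heine \cite{HeiW} and Reutter--Zetto \cite{RZ}.
The latter authors also show that presheaves, marked by the representables, are natural in $\VV$.
Enriched $2$-naturality is recorded as open in \cite{BM2}.
However, the existence statements in Theorems \ref{A} and \ref{D} follow quickly from Theorem \ref{bm} and \cite{Hei}, and the point of these theorems is uniqueness.

The closest results concern $\VV=\Spaces$.
Ben-Moshe \cite{BM2} constructed a $2$-natural Yoneda embedding and proved its uniqueness from the fact that $\iota$ is corepresentable, an argument with no direct enriched counterpart.
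Lenz \cite{Len} proved that the identity of $\Cat$ and the presheaf functor have unique $2$-enhancements, and that the $1$-natural Yoneda embedding is unique, strengthening a result of Ramzi \cite{Ram}.
Theorems \ref{B} and \ref{C} contain these statements.
In Proposition \ref{fiber} and Theorem \ref{global} we use Lenz's reduction of such a uniqueness problem to the endomorphisms of an identity functor.

For strict $2$-categories, Power \cite{Pow} showed that (co)tensors with the arrow category force enrichments of functors to be unique.
Theorem \ref{B} is a homotopy coherent version of this, together with a criterion for existence.
The lax center of an ordinary monoidal category is studied in \cite{DPS}.
Theorem \ref{E} generalizes the computation of the automorphisms of $\Cat$ by To\"en \cite{Toe}, and of the category of $(\infty,n)$-categories by Barwick--Schommer-Pries \cite{BSP}.
We follow their strategy of characterizing generators intrinsically and then using density.

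\subsection{Further Questions}

We do not settle \cite[Question 1.6]{BM}, which compares the constructions of the Yoneda embedding by Hinich and by Heine.
By Example \ref{graded}, such a comparison cannot follow just from the universal property, naturality in $\CC$ and agreement on objects.
By Theorem \ref{D}, it would follow from naturality of both constructions in $(\VV,\CC)$, for a common functoriality of presheaves.

The proof of Theorem \ref{E} uses $\VV$-categories that are not Cauchy complete, which leaves the following open.

\begin{question}
What are the equivalences between the categories of Cauchy complete $\VV$-categories and of Cauchy complete $\WW$-categories?
\end{question}

\section{Generalities on Enriched Categories}\label{sec-gen}

Here we collect the results we use from the literature and draw some first consequences.
We enlarge the universe without comment when a statement about small categories is applied to large ones.

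\subsection{\texorpdfstring{$2$}{2}-Categories}

A $2$-category $\bA$ has an underlying category $A$ and hom categories $\bA(x,y)$.
We write $\Map$ for mapping spaces and $\End(x):=\Map(x,x)$.
The $2$-category of $2$-functors is $\Funt(\bA,\bB)$, its underlying category is $\Fun(\bA,\bB)$, and its hom categories are $\Nat(F,G)$.
A $2$-functor is \emph{$2$-fully faithful} if it is an equivalence on hom categories.

We use the Yoneda lemma $\Nat(\bA(x,-),G)\simeq G(x)$ and the resulting $2$-fully faithful Yoneda embedding \cite[\S6]{Hin}.
The category $\Fun(\bA,\Catt)$ is presentable, and its colimits, tensors, cotensors and isomorphisms are point-wise.

From \cite{GHN} we use three facts about functors $F,G$ on a category $B$.
First, $\Map(F,G)$ is the limit of the spaces $\Map(Fb,Gb')$ over the twisted arrows $b\to b'$.
When the target has cotensors, the same \emph{end formula} for $\Nat(F,G)$ follows.
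Second, for functors to $\Cat$, unstraightening identifies $\Nat(F,G)$ with the category of functors over $B$ that preserve cocartesian morphisms.
Third, the unstraightening of $F$ is the colimit of $B_{b'/}\times F(b)$ over the twisted arrows, naturally in $F$.

\subsection{Enriched Categories and Presheaves}

All $\VV$-categories are complete in the sense of \cite{GH}.
We write $\CC^\simeq=\Map(\Bone,\CC)$ for the space of objects, and composition has the form $\hom(y,z)\otimes\hom(x,y)\to\hom(x,z)$.
The category $\Cat^\VV$ is a $\Cat$-module in $\PrL$.
This defines the $2$-category $\Catt^\VV$, which therefore has tensors (see \cite[\S4.3]{BM}).

We use Heine's description of this $2$-category and of its large version.
Let $\VV^\circledast\to\Delta^\op$ be the cocartesian fibration classified by the bar construction $[n]\mapsto\VV^n$.
A weakly $\VV$-tensored category is encoded by a functor $\CC^\circledast\to\VV^\circledast$, where $\CC^\circledast$ has fiber $\VV^n\times\CC$ over $[n]$.
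It has cocartesian morphisms $(v_1,\dots,v_n,x)\to(v_k,\dots,v_n,x)$ over $\Delta^\op$, which we call \emph{inert}.
It is \emph{closed} if the space of multimorphisms $(v_1,\dots,v_n,x)\to y$ is represented as $\Map(v_1\otimes\dots\otimes v_n,\hom(x,y))$.

\begin{thm}[{\cite[\S3, Theorems 1.5 and 8.3]{Hei}}]\label{model}
The assignment $\CC\mapsto\CC^\circledast$ identifies $\CATt^\VV$ with the $2$-subcategory of $\CATt_{/\VV^\circledast}$ consisting of the closed weakly $\VV$-tensored categories, the functors preserving inert morphisms, and all $2$-morphisms between these.
For $\MM\in\PrL_\VV$, the category $(\chi\MM)^\circledast$ is the unstraightening of the bar construction $[n]\mapsto\VV^n\times\MM$.
\end{thm}

We denote the hom categories of $\CATt^\VV$ by $\Fun_\VV$.
Thus $\Fun_\VV(\chi\MM,\chi\MM')$ is the category of lax $\VV$-linear functors.
The hom category $\Fun^{\mathrm L}_\VV(\MM,\MM')$ of $\PrtL_\VV$ is its full subcategory of strong $\VV$-linear colimit preserving functors, and $\chi$ is a $2$-functor.

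A full $\VV$-subcategory $\CC'\subset\CC$ corresponds to a full subcategory of $\CC^\circledast$.
Its inclusion is characterized as a monomorphism through which a $\VV$-functor factors as soon as it does so on objects.
Every fully faithful $\VV$-functor is such an inclusion, and this applies in particular to $\yon\colon\CC\to\chi\PP\CC$.
We also recall that the right adjoint of $-\otimes\yon(x)\colon\VV\to\PP\CC$ is evaluation at $x$, which is $\VV$-linear \cite[Proposition 4.25]{BM}.
We write $a_!:=\PP(a)$.
Its right adjoint $a^*$ satisfies $(a^*G)(x)\simeq G(ax)$ naturally in $G$, as one sees by passing to right adjoints in $a_!(-\otimes\yon(x))\simeq-\otimes\yon(ax)$.

\begin{lem}\label{basic}
Let $\MM\in\PrL_\VV$.
\begin{enumerate}
\item For a small category $K$, the module $\Fun(K,\MM)$ is the cotensor of $\MM$ by $K$ in $\PrtL_\VV$, and $\chi$ preserves this cotensor.
\item $\chi\MM$ is the colimit in $\CAT^\VV$ of all small $\VV$-categories mapping to it.
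\item The functor $\PP\colon\Cat^\VV\to\PrL_\VV$ preserves small colimits.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cotensor of $(\chi\MM)^\circledast$ in $\CATt_{/\VV^\circledast}$ is $\Fun(K,(\chi\MM)^\circledast)\times_{\Fun(K,\VV^\circledast)}\VV^\circledast$.
This is the unstraightening of $[n]\mapsto\VV^n\times\Fun(K,\MM)$.
A functor into it preserves inert morphisms, is strong linear, or preserves colimits if and only if this holds after evaluation at each object of $K$.

(2) Let $S$ be the poset of small full $\VV$-subcategories of $\chi\MM$.
Its inclusion in the category of all small $\VV$-categories over $\chi\MM$ has a left adjoint, the essential image, and is therefore cofinal.
The category $(\chi\MM)^\circledast$ is the filtered union of the full subcategories $\CC^\circledast$ for $\CC\in S$, and each inert morphism lies in one of them.
The claim follows from Theorem \ref{model}.

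(3) For small $\DD$, the space $\Map(\DD,\chi\MM)$ is the union of the $\Map(\DD,\CC)$ for $\CC\in S$.
Small subsets of $S$ have upper bounds, so this union commutes with small limits.
Hence $\Map(\PP(-),\MM)\simeq\Map(-,\chi\MM)$ takes small colimits in $\Cat^\VV$ to limits.
\end{proof}

\subsection{Chains}

Let $\Delta[\VV]\to\Delta$ be the cartesian fibration encoding the monoidal category $\VV$.
Its objects over $[n]$ are the sequences $(v_1,\dots,v_n)$.
We order the factors so that a morphism to $(w_1,\dots,w_m)$ over $\theta\colon[n]\to[m]$ consists of maps
\begin{equation}\label{chain-maps}
v_i\to w_{\theta(i)}\otimes\dots\otimes w_{\theta(i-1)+1},\qquad 1\le i\le n.
\end{equation}
By straightening, monoidal equivalences $\VV\iso\WW$ are the same as equivalences $\Delta[\VV]\iso\Delta[\WW]$ over $\Delta$, and monoidal natural transformations between them are natural transformations over $\Delta$.

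The Segal presheaf model \cite[Theorem 4.5.3]{GH} embeds $\Cat^\VV$ fully faithfully in presheaves on $\Delta[\VV]$.
The presheaf of $\CC$ sends $(v_1,\dots,v_n)$ to the space of objects $x_0,\dots,x_n$ together with maps $v_i\to\hom(x_{i-1},x_i)$, and its functoriality is given by composition.
As a functor of $\CC$, this space is corepresented by a $\VV$-category $\ch{v_1,\dots,v_n}$ with objects $0,\dots,n$, which we call a \emph{chain}.
In a chain, $\hom(i,k)$ is $v_k\otimes\dots\otimes v_{i+1}$ for $i\le k$ and is the initial object $\emptyset$ for $i>k$.
The cited theorem thus provides a dense functor
\[
J=J_\VV\colon\Delta[\VV]\to\Cat^\VV,\qquad (v_1,\dots,v_n)\mapsto\ch{v_1,\dots,v_n}.
\]
It sends the empty sequence $o$ to $\Bone$.
By density, every left adjoint $F$ out of $\Cat^\VV$ is the left Kan extension of $FJ$ along $J$.
Hence \emph{restriction along $J$ is fully faithful on left adjoints}.

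\begin{defn}
A \emph{labeled $\VV$-category} consists of $[n]\in\Delta$, $\CC\in\Cat^\VV$ and a map $\{0,\dots,n\}\to\CC^\simeq$.
These form a comma category $\Lab^\VV$, with a projection to $\Delta$.
\end{defn}

\begin{lem}\label{labels}
\leavevmode
\begin{enumerate}
\item The category of functors $\Delta[\VV]\to\Lab^\WW$ over $\Delta$ is equivalent to the category of functors $H\colon\Delta[\VV]\to\Cat^\WW$ equipped with a point of $H(o)^\simeq$.
\item The lift $\tilde J\colon\Delta[\VV]\to\Lab^\VV$ of $J$, given by the object of $\Bone$, is fully faithful.
\end{enumerate}
\end{lem}

\begin{proof}
A lift of $H$ is a natural transformation to $H(-)^\simeq$ from the functor $(v_1,\dots,v_n)\mapsto\{0,\dots,n\}$.
The latter is corepresented by $o$, which gives (1).
A morphism $\ch{v_1,\dots,v_n}\to\ch{w_1,\dots,w_m}$ of $\Lab^\VV$ over $\theta$ is a $\VV$-functor with its value on each $i$ identified with $\theta(i)$.
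By the universal property of the source, this is a collection of maps \eqref{chain-maps}, which gives (2).
\end{proof}

\section{Automatic \texorpdfstring{$2$}{2}-Functoriality}\label{sec-auto}

In this section we prove Theorem \ref{B}.
The main step is Proposition \ref{one-yoneda}, which says that the $2$-categorical Yoneda lemma remains true for transformations that are only $1$-natural.

\begin{defn}\label{adm}
A \emph{retraction} in a category consists of morphisms $i\colon x\to y$ and $p\colon y\to x$ and an isomorphism $pi\simeq\id_x$.
In a $2$-category, a retraction is a \emph{reflection} if this isomorphism is the counit of an adjunction $p\dashv i$, and a \emph{coreflection} if its inverse is the unit of an adjunction $i\dashv p$.
For $2$-categories $\bA$ and $\bB$, a functor $A\to B$ is \emph{admissible} if it sends reflections to reflections and coreflections to coreflections.
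\end{defn}

The underlying functor of a $2$-functor is admissible, and so is a composite of admissible functors.

Let $\square\subset\Cat$ be the full subcategory on the cubes $[1]^n$ for $n\ge0$.
It underlies a full $2$-subcategory of $\Catt$.
It is also dense in $\Cat$.
Indeed, the full subcategory on the cubes and the simplices is dense because it contains $\Delta$, and it has the same presheaves as $\square$ because $[n]$ is a retract of $[1]^n$.

\begin{lem}\label{cubes}
Let $j\colon\square\to\Cat$ be the inclusion and let $X\colon\square\to\Cat$ be admissible.
Then evaluation at $\pt$ is an isomorphism $\Map(j,X)\iso X(\pt)^\simeq$.
\end{lem}

\begin{proof}
For a vertex $k$ of a cube $K$, write $k_*\colon X(\pt)\to X(K)$ for the induced functor.
We first claim that for $k\le l$ and $a,b\in X(\pt)$, the projection $K\to\pt$ induces an isomorphism
\begin{equation}\label{star}
\Map_{X(K)}(k_*a,l_*b)\iso\Map_{X(\pt)}(a,b).
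\end{equation}
The face $K_{\ge k}$ is a cube, and its inclusion in $K$ forms a reflection with $-\vee k$.
So $X(K_{\ge k})\to X(K)$ is fully faithful, and we may assume that $k$ is the least vertex.
Then $k\colon\pt\to K$ and the projection form a coreflection, and \eqref{star} is the adjunction isomorphism of its image under $X$.

Let $N(K)_m:=\Map([m],K)$ be the nerve, a fully faithful functor from categories to simplicial spaces.
Consider the following functors $\square\times\Delta^\op\to\Spaces$:
\[
T(K):=N(K),\qquad Y(K):=N(X(K)),\qquad \bar Y(K):=N(X(\pt)).
\]
We must compute $\Map(T,Y)$.
Write $c$ for the $0$-coskeleton, so that $cY(K)_m=Y(K)_0^{m+1}$.
The projections give a map $Y\to\bar Y$, and hence a map
\[
Y\to Z:=\bar Y\times_{c\bar Y}cY.
\]

Evaluation at $(\pt,[0])$ identifies each of $\Map(T,\bar Y)$, $\Map(T,cY)$ and $\Map(T,c\bar Y)$ with $X(\pt)^\simeq$.
For the first, this holds because $\bar Y$ is constant in $K$, and the colimit of $T$ over $\square$ is its value $N(\pt)$ at the terminal object.
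For the other two, it holds because maps to a $0$-coskeleton are maps on $0$-simplices, and $K\mapsto T(K)_0$ is corepresented by $\pt$.
It follows that evaluation gives $\Map(T,Z)\simeq X(\pt)^\simeq$.

It remains to see that the map $T\to Z$ corresponding to an object $a$ lifts uniquely to $Y$.
The lifts are the sections of $T\times_ZY\to T$.
By naturality, $T\to Z$ sends a vertex $k\in K$ to $k_*a$.
By the Segal condition, the fiber of $T\times_ZY\to T$ over a simplex $k_0\le\dots\le k_m$ of $K$ is therefore a fiber of
\[
\prod_{r=1}^m\Map_{X(K)}\big((k_{r-1})_*a,(k_r)_*a\big)\to\prod_{r=1}^m\Map_{X(\pt)}(a,a).
\]
This fiber is contractible by \eqref{star}, so $T\times_ZY\to T$ is an isomorphism.
\end{proof}

\begin{prop}\label{one-yoneda}
Let $\bA$ have tensors by $[1]$, let $x\in A$, and let $G\colon A\to\Cat$ be admissible.
Then evaluation at $\id_x$ is an isomorphism
\[
\Map_{\Fun(A,\Cat)}(\bA(x,-),G)\iso G(x)^\simeq.
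\]
\end{prop}

\begin{proof}
By iteration, $\bA$ has tensors by all cubes.
By the Yoneda lemma, $K\mapsto K\otimes x$ is a $2$-functor, so its underlying functor $t\colon\square\to A$ is admissible.
It comes with a natural transformation $\eta\colon j\Rightarrow\bA(x,t(-))$ inducing isomorphisms $\Map(K\otimes x,y)\simeq\Map(K,\bA(x,y))$.
Hence $\eta$ gives an equivalence of right fibrations over $\square$
\[
\square\times_AA_{/y}\iso\square\times_\Cat\Cat_{/\bA(x,y)}.
\]
Since $\square$ is dense, the colimit of $j$ over this category is $\bA(x,y)$.
In other words, $\eta$ exhibits $\bA(x,-)\colon A\to\Cat$ as the left Kan extension of $j$ along $t$.
Therefore $\Map(\bA(x,-),G)\simeq\Map(j,Gt)$, and Lemma \ref{cubes} applies to $Gt$.
\end{proof}

\begin{thm}\label{auto}
Let $\bA$ have tensors by $[1]$ or cotensors by $[1]$, and let $\bB$ be any $2$-category.
Then $\Funt(\bA,\bB)\to\Funt(A,\bB)$ is $2$-fully faithful, with essential image the admissible functors.
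\end{thm}

\begin{proof}
Reversing $1$-morphisms exchanges tensors with cotensors and does not affect admissibility, so we assume that $\bA$ has tensors.

Suppose first that $\bB=\Catt$.
The restriction $u^*\colon\Fun(\bA,\Catt)\to\Fun(A,\Cat)$ is conservative and preserves colimits, and so has a right adjoint $u_*$.
Let $G\colon A\to\Cat$ be admissible.
Then $\Fun([m],G(-))$ is admissible as well.
The Yoneda lemma, the adjunction and Proposition \ref{one-yoneda} give
\begin{align*}
\Map([m],(u_*G)(x))&\simeq\Map([m]\times\bA(x,-),u_*G)\\
&\simeq\Map\big(u^*\bA(x,-),\Fun([m],G(-))\big)\simeq\Map([m],G(x)).
\end{align*}
The first and last isomorphisms are both given by evaluation at $\id_x$, so the composite is induced by the counit $u^*u_*G\to G$.
Thus the counit is invertible at every admissible $G$, and in particular at $u^*F$ for every $2$-functor $F$.
By a triangle identity and conservativity, the unit is invertible.
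So $u^*$ is fully faithful, with image the admissible functors.
It preserves cotensors and is therefore $2$-fully faithful.

For general $\bB$, the Yoneda embedding of $\bB$ identifies $\Funt(\bA,\bB)$ with the full $2$-subcategory of
\[
\Funt(\bA,\Funt(\bB^\op,\Catt))\simeq\Funt(\bB^\op,\Funt(\bA,\Catt))
\]
on the objects whose value at each $x\in\bA$ is representable.
The same holds with $A$ in place of $\bA$.
Since $\Funt(\bB^\op,-)$ preserves $2$-fully faithful $2$-functors, the first case shows that restriction is $2$-fully faithful.
If $F\colon A\to B$ is admissible, then so is $\bB(b,F(-))$ for every $b$.
The corresponding $2$-functor $\bB^\op\to\Funt(A,\Catt)$ therefore factors through the full $2$-subcategory $\Funt(\bA,\Catt)$.
Its values at objects of $\bA$ are still representable, so it is an enhancement of $F$.
\end{proof}

\section{The \texorpdfstring{$2$}{2}-Categorical Adjunctions}\label{sec-two}

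We now apply Theorem \ref{auto} to the adjunctions of Theorem \ref{bm}.
We already know that $\Catt^\VV$ has tensors and $\PrtL_\VV$ has cotensors, so only one hypothesis remains to be checked.

\begin{lem}\label{il-tensor}
The $2$-category $\PrtiL_\VV$ has tensors by $[1]$.
\end{lem}

\begin{proof}
The tensor of $\MM$ by $[1]$ in $\PrtL_\VV$ is $\MM\otimes\Fun([1]^\op,\Spaces)\simeq\Fun([1]^\op,\MM)$.
The two structure maps $j_0,j_1$ from $\MM$ are left adjoint to the evaluation functors.
These are $\VV$-linear, preserve colimits, and are jointly conservative.
Let $L\colon\Fun([1]^\op,\MM)\to\MM'$ be a morphism of $\PrL_\VV$ with right adjoint $R$.
Then $R$ is strong linear and preserves colimits if and only if both of its evaluations are strong linear and preserve colimits.
That is, $L$ is internally left adjoint if and only if $Lj_0$ and $Lj_1$ are.
So the universal property of the tensor restricts to $\PrtiL_\VV$.
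\end{proof}

\begin{thm}\label{two-adj}
The functors $\iota$, $\PP$, $\chi$, $\chi\PP$ and $(-)^\at$ have unique enhancements to $2$-functors, and $\yon$ has a unique enhancement to a $2$-natural transformation.
The resulting $2$-natural map
\begin{equation}\label{two-hom}
\Fun^{\mathrm L}_\VV(\PP\CC,\MM)\xrightarrow{\chi}\Fun_\VV(\chi\PP\CC,\chi\MM)\xrightarrow{\yon^*}\Fun_\VV(\CC,\chi\MM)
\end{equation}
is an equivalence.
The adjunction $\PP\dashv(-)^\at$ lifts uniquely to an adjunction between $\Catt^\VV$ and $\PrtiL_\VV$.
\end{thm}

\begin{proof}
Fix $\CC$ and $\MM$.
By Lemma \ref{basic}(1), applying $\Map([m],-)$ to \eqref{two-hom} gives the isomorphism of Theorem \ref{bm} for the module $\Fun([m],\MM)$.
So \eqref{two-hom} is an equivalence.
It follows that the $2$-functor $\CC\mapsto\Fun_\VV(\CC,\chi(-))$ takes corepresentable values, and hence defines a $2$-functor $\Catt^\VV\to\PrtL_\VV$.
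Its underlying functor is a partial left adjoint of $\chi$, and so is $\PP$.

Next, $(-)^\at$ is admissible.
Indeed, $\chi$ takes a (co)reflection in $\PrtiL_\VV$ to one in $\CATt^\VV$ whose two functors preserve atomic objects.
The unit, the counit and the triangle identities then restrict to these full $\VV$-subcategories.
By Lemma \ref{il-tensor} and Theorem \ref{auto}, $(-)^\at$ enhances to a $2$-functor.

All uniqueness claims, and the enhancement of $\yon$, now follow from the full faithfulness in Theorem \ref{auto}.
For the same reason the unit and counit of $\PP\dashv(-)^\at$ lift uniquely, and the lifts satisfy the triangle identities.
\end{proof}

\section{Natural Transformations and the Lax Center}\label{sec-center}

In this section we prove Theorem \ref{C}.
We show that a transformation $\iota\Rightarrow\chi\PP$ extends uniquely to an endomorphism of $\chi$, and that an endomorphism of $\chi$ is determined by its restriction to the module $\VV$.
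By Theorem \ref{auto}, for $2$-functors out of $\Catt^\VV$ or $\PrtL_\VV$ we need not distinguish natural from $2$-natural transformations.

\subsection{The Classification}

Let $\bB\VV\subset\PrtL_\VV$ be the full $2$-subcategory on the object $\VV$.
The endomorphisms of this object are the right multiplications.
So a $2$-functor out of $\bB\VV$ is an object with a right $\VV$-action, and a $2$-natural transformation is a right $\VV$-linear morphism.

\begin{defn}\label{center}
The \emph{lax Drinfeld center} of $\VV$ is the monoidal category of endofunctors of $\VV$ that are compatibly lax left $\VV$-linear and strong right $\VV$-linear. Precisely,
\[
\Zlax(\VV):=\Nat(\chi|_{\bB\VV},\chi|_{\bB\VV}).
\]
\end{defn}

A right linear endofunctor has the form $z\otimes-$, where $z$ is its value at $\unit$, and the lax left linear structure provides maps $v\otimes z\to z\otimes v$.
For an ordinary category $\VV$ this is the lax center of \cite{DPS}, up to the choice of left and right.
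The full subcategory on which the left linear structure is strong is the category of bimodule endofunctors of $\VV$, that is, the Drinfeld center $\mathcal Z(\VV)$.

\begin{lem}\label{extend}
For every functor $G\colon\PrL_\VV\to\CAT^\VV$, the map $\alpha\mapsto\alpha\PP\circ\yon$ is an isomorphism $\Map(\chi,G)\iso\Map(\iota,G\PP)$.
\end{lem}

\begin{proof}
By Theorem \ref{bm}, the category of pairs $(\CC,\PP\CC\to\MM)$ is equivalent to the category of small $\VV$-categories over $\chi\MM$.
By Lemma \ref{basic}(2), $\yon$ therefore exhibits $\chi$ as the point-wise left Kan extension of $\iota$ along $\PP$.
\end{proof}

\begin{lem}\label{restrict}
For every $2$-functor $G\colon\PrtL_\VV\to\CATt^\VV$, restriction is an isomorphism of spaces of $2$-natural transformations
\[
\Map(\chi,G)\iso\Map(\chi|_{\bB\VV},G|_{\bB\VV}).
\]
\end{lem}

\begin{proof}
Call a $2$-functor $F\colon\PrtL_\VV\to\CATt$ \emph{induced} if $\Map(F,H)\to\Map(F|_{\bB\VV},H|_{\bB\VV})$ is an isomorphism for every $2$-functor $H\colon\PrtL_\VV\to\CATt$.
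Restriction preserves colimits, so induced $2$-functors are closed under colimits.
The forgetful $2$-functor $U$ is corepresented by $\VV$, and so is its restriction to $\bB\VV$.
Hence $K\times U$ is induced for every large category $K$, since both mapping spaces are $\Map(K,H(\VV))$.

Let $\chi^\circledast$ be the $2$-functor $\MM\mapsto(\chi\MM)^\circledast$, and define $G^\circledast$ likewise.
The category $(\chi\MM)^\circledast$ is the unstraightening of $[n]\mapsto\VV^n\times\MM$.
By the colimit formula for unstraightening, the underlying functor of $\chi^\circledast$ is a colimit of functors of the form $K\times U$.
The embedding of $2$-functors in functors given by Theorem \ref{auto} is fully faithful and preserves colimits, so this is also a colimit of $2$-functors.
Thus $\chi^\circledast$ is induced.

Take for $H$ first $G^\circledast$ and then the constant $2$-functor at $\VV^\circledast$.
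Passing to fibers, we see that restriction to $\bB\VV$ is an isomorphism on spaces of transformations $\alpha\colon\chi^\circledast\Rightarrow G^\circledast$ over $\VV^\circledast$.
By Theorem \ref{model}, it remains to show that if $\alpha_\VV$ preserves inert morphisms, then so does every $\alpha_\MM$.
An inert morphism $(v_1,\dots,v_n,m)\to(v_k,\dots,v_n,m)$ is the image of the inert morphism $(v_1,\dots,v_n,\unit)\to(v_k,\dots,v_n,\unit)$ under $-\otimes m\colon\VV\to\MM$.
The claim follows by naturality, because $G(-\otimes m)$ preserves inert morphisms.
\end{proof}

\begin{thm}\label{classify}
The functors $\alpha\mapsto\alpha\PP\circ\yon$ and $\alpha\mapsto\alpha|_{\bB\VV}$ are equivalences
\[
\Nat(\iota,\chi\PP)\xleftarrow{\ \sim\ }\Nat(\chi,\chi)\iso\Zlax(\VV).
\]
The transformation corresponding to $z\in\Zlax(\VV)$ is given on objects by $x\mapsto z\otimes\yon(x)$.
\end{thm}

\begin{proof}
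By Lemma \ref{basic}(1), the cotensor $G:=\chi^{[m]}$ exists and is computed point-wise.
Applying $\Map([m],-)$ to the two functors gives the maps of Lemmas \ref{extend} and \ref{restrict} for this $G$, so both functors are equivalences.
Naturality along $-\otimes\yon(x)\colon\VV\to\PP\CC$ gives $\alpha_{\PP\CC}(\yon(x))\simeq\alpha_\VV(\unit)\otimes\yon(x)$, which is the last claim.
\end{proof}

\subsection{Uniqueness of the Yoneda Embedding}

\begin{prop}\label{units}
A transformation $\iota\Rightarrow\chi\PP$ is a partial unit if and only if it corresponds to an invertible object of $\mathcal Z(\VV)$.
\end{prop}

\begin{proof}
By Theorem \ref{bm} and the end formula, each transformation is $\chi\gamma\circ\yon$ for a unique $\gamma\in\End(\PP)$.
It is a partial unit if and only if $\gamma$ is invertible.
It is also $\alpha\PP\circ\yon$ for a unique $\alpha\in\End(\chi)$.
The resulting bijection $\pi_0\End(\PP)\cong\pi_0\End(\chi)$ preserves identities.
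It reverses composition, because
\[
\chi\gamma\circ\chi\gamma'\circ\yon\simeq\chi\gamma\circ\alpha'\PP\circ\yon\simeq\alpha'\PP\circ\chi\gamma\circ\yon\simeq\alpha'\PP\circ\alpha\PP\circ\yon.
\]
So $\gamma$ is invertible if and only if $\alpha$ is, that is, if and only if $\alpha|_{\bB\VV}$ is an invertible object of $\Zlax(\VV)$.
An invertible lax linear functor is strong, so such an object and its inverse lie in $\mathcal Z(\VV)$.
\end{proof}

\begin{prop}\label{fiber}
Evaluation at the object of $\Bone$ gives a map $\Map(\iota,\chi\PP)\to\VV^\simeq$ whose fiber over $\unit$ is $\End^\otimes(\id_\VV)$.
\end{prop}

\begin{proof}
The components of $\yon$ are inclusions of full $\VV$-subcategories.
So composition with $\yon$ identifies $\End(\id_{\Cat^\VV})$ with the union of those components of $\Map(\iota,\chi\PP)$ that send all objects to representables.
By the formula $x\mapsto z\otimes\yon(x)$, these are the components on which $z\simeq\unit$.
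Moreover, $(\Bone)^\simeq$ is the component of $\unit$ in $\VV^\simeq$.
The fiber in question is therefore the fiber of $\End(\id_{\Cat^\VV})\to(\Bone)^\simeq$.

By density, $\End(\id_{\Cat^\VV})\simeq\End(J)$.
By Lemma \ref{labels}(1), the fiber of $\End(J)\to J(o)^\simeq$ is the space of endomorphisms of $\tilde J$ over $\Delta$.
By Lemma \ref{labels}(2), this is the space of endomorphisms of $\id_{\Delta[\VV]}$ over $\Delta$, which is $\End^\otimes(\id_\VV)$.
\end{proof}

\begin{example}\label{positive}
The space $\End^\otimes(\id_\VV)$ is a fiber of $\Map(\VV,\Fun([1],\VV))\to\Map(\VV,\VV)^2$, with mapping spaces taken in $\Alg(\PrL)$.
Suppose that $\VV$ is an idempotent algebra in $\PrL$, such as spaces or spectra.
Then it is initial among the algebras whose underlying category is a $\VV$-module, so all these spaces are contractible.

The space $\End^\otimes(\id_\VV)$ is also contractible when $\VV=D(k)$ is the derived category of an ordinary commutative ring.
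A monoidal endomorphism of the identity is invertible on dualizable objects, and hence on all objects.
So $\End^\otimes(\id_\VV)$ is a loop space of $\Eq^\otimes(D(k),D(k))$, which is the discrete set $\Aut(k)$ by \cite[Proposition 7.1.2.6]{HA}.
\end{example}

\begin{example}\label{graded}
Let $\VV$ be the ordinary category of $\mathbb N$-graded vector spaces over a field $k$.
Then $\End^\otimes(\id_\VV)$ is the set $k$, where $t$ acts by $t^n$ in degree $n$.
The corresponding transformation $\yon_t$ multiplies morphisms of degree $n$ by $t^n$ and then applies $\yon$.
All the $\yon_t$ are $2$-natural and agree with $\yon$ on objects.
They are pairwise non-isomorphic, already on the one-object category $k[x]$ with $x$ in degree $1$.
For $t\ne0$, the transformation $\yon_t$ is fully faithful and has the universal property of the Yoneda embedding.
The transformation $\yon_0$ does not come from $\mathcal Z(\VV)$, so the lax center is needed in Theorem \ref{classify}.
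\end{example}

\section{Naturality in the Enrichment}\label{sec-global}

In this section we prove Theorem \ref{D}, by running the proof of Proposition \ref{fiber} for all $\VV$ simultaneously.

Put $\cA:=\Alg(\PrL)$.
Let $\ENR$ be the category of pairs $(\VV,\CC)$ with $\VV\in\cA$ and $\CC\in\CAT^\VV$.
A morphism $(\VV,\CC)\to(\WW,\DD)$ consists of a morphism $\varphi\colon\VV\to\WW$ of $\cA$ and a functor $\CC^\circledast\to\DD^\circledast$ over $\varphi^\circledast$ preserving inert morphisms.
Let $\iota\colon\Enr\to\ENR$ be the inclusion of the pairs with $\CC$ small.
Pullback along $\varphi^\circledast$ makes both categories cartesian fibrations over $\cA$.
The $\VV$-category $\varphi^*\DD$ has the same objects as $\DD$, and its hom objects are obtained by applying the right adjoint of $\varphi$.
In particular,
\[
\Map(\ch{v_1,\dots,v_n},\varphi^*\DD)\simeq\Map(\ch{\varphi v_1,\dots,\varphi v_n},\DD).
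\]
The chains on a small set of generators of $\VV$ jointly detect isomorphisms, and so generate the presentable category $\Cat^\VV$ under small colimits.
Hence $\varphi^*\colon\Cat^\WW\to\Cat^\VV$ has a left adjoint $\varphi_!$, the usual change of enrichment, which acts on chains by applying $\varphi$ to the hom objects.
So $\Enr\to\cA$ is also a cocartesian fibration.

The bar construction of a module is functorial in the pair $(\VV,\MM)$, and takes restriction of scalars to pullback.
It therefore defines a map $\chi\colon\LMod(\PrL)\to\ENR$ of cartesian fibrations over $\cA$.

\begin{thm}\label{global}
The functor $\chi$ has a partial left adjoint $\PP\colon\Enr\to\LMod(\PrL)$ over $\cA$, whose partial unit $\yon\colon\iota\Rightarrow\chi\PP$ restricts on each fiber to that of Theorem \ref{bm}.
The space of transformations $\iota\Rightarrow\chi\PP$ over $\cA$ whose component at $(\Spaces,\pt)$ picks out a contractible space is contractible.
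\end{thm}

\begin{proof}
The Yoneda embedding of $\CC$ induces a map
\[
\Map\big((\VV,\PP\CC),(\WW,\MM)\big)\to\Map\big((\VV,\CC),(\WW,\chi\MM)\big)
\]
over $\Map(\VV,\WW)$.
On the fibers over $\varphi$, it is the isomorphism of Theorem \ref{bm} for the $\VV$-module $\varphi^*\MM$.
The first claim follows, since partial adjoints can be constructed object by object \cite[Proposition 3.5]{BM}.

Every object of a $\VV$-category $\CC$ is the image of the point under a morphism $(\Spaces,\pt)\to(\VV,\CC)$.
So the transformations in the second claim are exactly those that send all objects to representables.
These factor uniquely through $\yon$, and we must show that the space $\End_{/\cA}(\id_\Enr)$ of endomorphisms over $\cA$ is contractible.

\emph{Reduction to chains.}
Let $\Lab\to\cA\times\Delta$ be the comma category of objects $(\VV,\CC)\in\Enr$ with a map $\{0,\dots,n\}\to\CC^\simeq$.
Let $\Ch\subset\Lab$ be the full subcategory of chains with their standard labels.
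Its fiber over $\VV$ is $\Delta[\VV]$, by Lemma \ref{labels}(2).
Since the functors $\varphi_!$ preserve chains, the forgetful functor $J\colon\Ch\to\Enr$ is a map of cocartesian fibrations over $\cA$.
By the end formula, the restriction
\[
\End_{/\cA}(\id_\Enr)\to\End_{/\cA}(J)
\]
is a limit of the maps $\End(\varphi_!)\to\End(\varphi_!J_\VV)$.
These are isomorphisms, because $\varphi_!$ is a left adjoint.

The functor sending an object of $\Ch$ to its set of labels is corepresented by $(\Spaces,o)$.
As in Lemma \ref{labels}(1), the space $\End_{/\cA\times\Delta}(\id_\Ch)$ is therefore the fiber of a map from $\End_{/\cA}(J)$ to the space of objects of $J(\Spaces,o)=(\Spaces,\pt)$.
That space is contractible, so
\[
\End_{/\cA}(\id_\Enr)\simeq\End_{/\cA\times\Delta}(\id_\Ch).
\]

\emph{Reduction to words.}
Each $\varphi$ is monoidal, so $\varphi_!\colon\Delta[\VV]\to\Delta[\WW]$ preserves cartesian morphisms over $\Delta$.
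Straightening over $\cA$ and then over $\Delta$ thus turns $\Ch$ into a simplicial object $X$ of $\Fun(\cA,\CAT)$.
Hom objects are functorial in $(\VV,\CC)$, and taking those between consecutive labels identifies $X_n$ with $U^n$, where $U\colon\cA\to\CAT$ is the forgetful functor.
On objects, a simplicial operator $\theta^*\colon U^n\to U^m$ forms tensor products of consecutive entries.
By the end formula, $\End_{/\cA\times\Delta}(\id_\Ch)$ is a limit of the endomorphism spaces of the objects $\theta^*\in\Nat(U^n,U^m)$.

Now $\cA$ underlies a $2$-category whose $2$-morphisms are the monoidal natural transformations.
It has cotensors $\Fun(K,\VV)$, and $U$ is a $2$-functor preserving them.
Let $\mathcal F_n$ be the category of presheaves of spaces on the free monoid on $n$ letters, regarded as a discrete monoidal category, with the Day convolution.
Evaluation at the letters gives $\Map_\cA(\mathcal F_n,\VV)\simeq(\VV^n)^\simeq$.
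Applying this to cotensors shows that $\mathcal F_n$ corepresents the $2$-functor $U^n$.
Theorem \ref{auto} and the Yoneda lemma now give
\[
\Nat(U^n,U^m)\simeq(\mathcal F_n)^m.
\]
Under this equivalence, $\theta^*$ is a tuple of presheaves represented by words.
A representable presheaf on a discrete category has a contractible space of endomorphisms.
So our space is a limit of contractible spaces, and is contractible.
\end{proof}

\section{Recovering the Enrichment}\label{sec-recon}

In this section we prove Theorem \ref{E}.
We first express the tensor product of $\VV$ through pushouts in $\Cat^\VV$.
We use this to show that any equivalence sends the arrow $\ch{\unit}$ to an arrow that points forward in one factor of $\WW$ and backward in the other.
After correcting for this, the equivalence preserves chains and is determined by its effect on them.

\begin{lem}\label{point}
Every equivalence $\Phi\colon\Cat^\VV\iso\Cat^\WW$ satisfies $\Phi(\Bone)\simeq\Bone$.
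\end{lem}

\begin{proof}
The initial enriched category is the empty one.
So $\Bone$ is non-initial and maps to every non-initial object.
All its endomorphisms are invertible, since $\End(\Bone)=(\Bone)^\simeq$ is connected.
The object $\Phi(\Bone)$ has the same three properties.
Hence there are maps in both directions between $\Phi(\Bone)$ and $\Bone$, and both composites are invertible.
\end{proof}

A \emph{pointed equivalence} is an equivalence $\Phi$ together with an isomorphism $\Phi(\Bone)\simeq\Bone$.
It gives a natural isomorphism $\CC^\simeq\simeq\Phi(\CC)^\simeq$, and hence an equivalence $\Lab^\VV\iso\Lab^\WW$ over $\Delta$, which we also call $\Phi$.
It preserves inclusions of full subcategories, by their characterization in Section \ref{sec-gen}.

\subsection{Segments}

\begin{lem}\label{wedge}
Let $c\colon\Bone\to\CC$ and $d\colon\Bone\to\DD$ be fully faithful, with pushout $\CC\xrightarrow{a}\QQ\xleftarrow{b}\DD$ in $\Cat^\VV$.
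Then $a$ and $b$ are fully faithful.
For $x\in\CC$ and $y\in\DD$, composition gives an isomorphism
\[
\hom_\CC(c,x)\otimes\hom_\DD(y,d)\iso\hom_\QQ(by,ax),
\]
and likewise with the roles of $\CC$ and $\DD$ exchanged.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(3), $\PP\QQ$ is a pushout in $\PrL_\VV$.
Such a pushout is computed in $\PrL$, and hence as a pullback along right adjoints \cite[Corollary 4.2.3.5]{HA}, \cite[Theorem 5.5.3.18]{HTT}.
So
\[
(a^*,b^*)\colon\PP\QQ\iso\PP\CC\times_\VV\PP\DD.
\]
The unit of $c_!\dashv c^*$ is $v\to v\otimes\hom(c,c)$, so $c_!$ is fully faithful, and similarly so is $d_!$.
Computing mapping spaces in the pullback then shows that the left adjoint $a_!$ of the first projection is $F\mapsto(F,d_!c^*F)$.
In particular $a_!$ is fully faithful.
Being $\VV$-linear, it induces isomorphisms on hom objects.
Restricting to representables shows that $a$ is fully faithful, and by symmetry so is $b$.

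The functor $b^*a_!\simeq d_!c^*$ inverts the counit $c_!c^*F\to F$.
For $F=\yon(x)$, this counit is the evaluation map $\hom(c,x)\otimes\yon(c)\to\yon(x)$.
Applying $a_!$ and evaluating at $by$, we find that the composition map
\[
\hom_\CC(c,x)\otimes\hom_\QQ(by,ac)\to\hom_\QQ(by,ax)
\]
is invertible.
Finally, $\hom_\QQ(by,ac)\simeq\hom_\DD(y,d)$, since $ac\simeq bd$.
\end{proof}

\begin{defn}
A \emph{segment} is a labeled $\VV$-category $S=(\CC,x_0,x_1)$ such that both $x_i\colon\Bone\to\CC$ are fully faithful and every object is isomorphic to $x_0$ or $x_1$.
Segments form a full subcategory of the fiber of $\Lab^\VV$ over $[1]$.
We put
\[
S^+:=\hom(x_0,x_1),\qquad S^-:=\hom(x_1,x_0),\qquad \bar S:=(\CC,x_1,x_0).
\]
Given segments $S$ and $T$, form the pushout that glues $x_1\in S$ to $x_0\in T$.
We let $T*S$ be its full subcategory on $x_0\in S$ and $x_1\in T$.
\end{defn}

By Lemma \ref{wedge}, $T*S$ is a segment, and there are natural isomorphisms
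\[
(T*S)^+\simeq T^+\otimes S^+,\qquad (T*S)^-\simeq S^-\otimes T^-.
\]
Hence the functor $R_T(S):=(T*S)*T$ satisfies
\begin{equation}\label{sandwich}
R_T(S)^\pm\simeq T^\pm\otimes S^\pm\otimes T^\pm.
\end{equation}
A map of segments is invertible if and only if it is invertible on $(-)^+$ and $(-)^-$.
In particular, if $S^-\simeq\emptyset$ then $\ch{S^+}\to S$ is invertible.
The initial segment is $\ch{\emptyset}$.
A pointed equivalence preserves segments and the operations $\bar S$ and $T*S$, since these are defined using only $\Bone$, pushouts and full subcategories.

\subsection{Splittings and Orientations}

\begin{defn}
A \emph{splitting} $s$ of $\WW$ is an ordered pair of monoidal reflective localizations $\WW\to\WW_1$ and $\WW\to\WW_2$ such that $\WW\to\WW_1\times\WW_2$ is an equivalence.
Either factor may be the terminal category.
We put $\WW^s:=\WW_1\times\WW_2^\rev$.
\end{defn}

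A localization is determined by the morphisms it inverts, so the splittings form a set.
The two localizations of a splitting invert the same morphisms as tensoring with $(\unit,\emptyset)$ and with $(\emptyset,\unit)$, respectively.
So a splitting is determined by the isomorphism classes of these two objects of $\WW$.

Let $I:=\ch{\unit}$, the segment with $I^+\simeq\unit$ and $I^-\simeq\emptyset$.

\begin{prop}\label{splitting}
For every pointed equivalence $\Phi\colon\Cat^\VV\iso\Cat^\WW$, there is a unique splitting $s(\Phi)$ of $\WW$ for which $\Phi(I)^+\simeq(\unit,\emptyset)$ and $\Phi(I)^-\simeq(\emptyset,\unit)$.
\end{prop}

\begin{proof}
Let $E$ be the segment $\Bone$ with both labels at its object, so that $E^\pm\simeq\unit$.
By the formulas above, the segment $T=I$ has the following properties:
\begin{enumerate}
\item There is a map $T\to E$ that is inverted by $R_T$.
\item The segments $T*\bar T$ and $\bar T*T$ are initial.
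\item The functors $R_T$ and $R_{\bar T}$ are jointly conservative.
\end{enumerate}
Hence so does $T=\Phi(I)$.
Put $e:=\Phi(I)^+$ and $f:=\Phi(I)^-$, and write the tensor product of $\WW$ as juxtaposition.
By (1), there are maps $e\to\unit$ and $f\to\unit$ that induce isomorphisms $eee\to e\unit e$ and $fff\to f\unit f$.
By (2), $ef\simeq\emptyset\simeq fe$.
By (3), applied to segments of the form $\ch{w}$, the functor $w\mapsto(ewe,fwf)$ is conservative.

This functor inverts the maps $e\sqcup f\to\unit$, $\emptyset\to ewf$ and $\emptyset\to fwe$, for every $w$.
So these maps are isomorphisms.
It follows that there are natural isomorphisms
\[
w\simeq ew\sqcup fw,\qquad ew\simeq ewe\simeq we,\qquad fw\simeq fwf\simeq wf.
\]
Let $\WW_1$ and $\WW_2$ be the full subcategories of those $w$ with $fw\simeq\emptyset$ and with $ew\simeq\emptyset$, respectively.
Then $w\mapsto(ew,fw)$ is an equivalence $\WW\iso\WW_1\times\WW_2$, whose inverse is the coproduct.

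Both factors have terminal objects, so both projections are reflective localizations.
The first projection inverts a morphism $u$ if and only if $eu$ is invertible, or equivalently $ue$ is.
This class of morphisms is therefore closed under tensoring with objects on either side, and the same holds for the second projection.
By \cite[Proposition 2.2.1.9]{HA}, both localizations are monoidal.
They form a splitting in which $e$ is $(\unit,\emptyset)$ and $f$ is $(\emptyset,\unit)$.
Uniqueness was noted above.
\end{proof}

Each splitting $s$ gives a pointed equivalence
\[
\op_s\colon\Cat^\WW\iso\Cat^{\WW^s}.
\]
To construct it, recall that $\Cat^\WW$ is the localization of the categorical algebras in $\WW$ at the fully faithful and essentially surjective functors \cite[\S5.6]{GH}.
A categorical algebra in $\WW_1\times\WW_2$ is a pair of categorical algebras with the same space of objects, and we replace the second one by its opposite.
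This equivalence preserves and reflects fully faithful functors.
It also preserves and reflects essentially surjective ones, because two objects are isomorphic if and only if they are isomorphic in both components.
So it descends to the localizations.
On segments it is given by
\begin{equation}\label{partial-op}
\op_s(S)^+\simeq(S^+_1,S^-_2),\qquad\op_s(S)^-\simeq(S^-_1,S^+_2).
\end{equation}

Call a pointed equivalence \emph{oriented} if $\Phi(I)$ is isomorphic to $I$ as a segment.

\begin{prop}\label{oriented}
Change of enrichment $\varphi\mapsto\varphi_!$ identifies $\Eq^\otimes(\VV,\WW)$ with the space of oriented pointed equivalences $\Cat^\VV\iso\Cat^\WW$.
\end{prop}

\begin{proof}
By \eqref{sandwich}, the segments of the form $\ch{v}$ are those in the essential image of $R_I$.
So an oriented equivalence and its inverse preserve them.
By its universal property, $\ch{v_1,\dots,v_n}$ is the iterated pushout of the $\ch{v_i}$ along consecutive labels, so chains are preserved as well.
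By Lemma \ref{labels}(2), an oriented $\Phi$ therefore restricts to an equivalence $\Delta[\VV]\iso\Delta[\WW]$ over $\Delta$.
This defines a map $\rho$ from oriented pointed equivalences to $\Eq^\otimes(\VV,\WW)$, which is left inverse to $\varphi\mapsto\varphi_!$.

The fiber of $\rho$ over $\varphi$ is the space of pointed equivalences $\Phi$ with an isomorphism $\Phi\tilde J_\VV\simeq\tilde J_\WW\Delta[\varphi]$ over $\Delta$; such a $\Phi$ is automatically oriented.
By Lemma \ref{labels}(1), this isomorphism amounts to an isomorphism $\Phi J_\VV\simeq J_\WW\Delta[\varphi]$ together with an identification of its component at $o$ with the pointing.
So the fiber is the space of unpointed equivalences $\Phi$ with an isomorphism $\Phi J_\VV\simeq J_\WW\Delta[\varphi]$.
Restriction along $J_\VV$ is fully faithful on equivalences, so this space is empty or contractible.
It contains $\varphi_!$, and hence $\rho$ is an isomorphism.
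\end{proof}

\begin{thm}\label{recon}
The assignment $(s,\varphi)\mapsto\op_s^{-1}\circ\varphi_!$ is an isomorphism from
\[
\coprod_{s}\Eq^\otimes(\VV,\WW^s),
\]
where $s$ runs over the splittings of $\WW$, to the space of pointed equivalences $\Cat^\VV\iso\Cat^\WW$.
The space of pointed $2$-equivalences $\Catt^\VV\iso\Catt^\WW$ is the summand $\Eq^\otimes(\VV,\WW)$.
\end{thm}

\begin{proof}
By Proposition \ref{splitting}, the space of pointed equivalences is the disjoint union of the subspaces on which $s(\Phi)=s$.
By \eqref{partial-op}, we have $s(\Phi)=s$ if and only if $\op_s\circ\Phi$ is oriented.
The first claim now follows from Proposition \ref{oriented}.

By Theorem \ref{auto}, the pointed $2$-equivalences form a union of components of the space of pointed equivalences.
They are oriented, because $I$ is the tensor $[1]\otimes\Bone$.
Conversely, every oriented equivalence is induced by a monoidal equivalence, and so is a $2$-equivalence.
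\end{proof}

Together with Lemma \ref{point}, this proves Theorem \ref{E}.

\begin{example}
Let $\VV$ be the cartesian monoidal category of $(\infty,n-1)$-categories.
Its unit is neither initial nor a coproduct of two non-initial objects, so it has exactly two splittings.
Pointings are unique, since the unit has no nontrivial automorphisms.
Moreover $\VV^\rev\simeq\VV$ and $\Eq^\otimes(\VV,\VV)\simeq\Aut(\VV)$, since the monoidal structure is cartesian.
So $\Aut(\Cat^\VV)\simeq\Aut(\VV)\sqcup\Aut(\VV)$.
Starting from $\Aut(\Spaces)\simeq\pt$, we recover the result of \cite{Toe,BSP} that the automorphisms of the category of $(\infty,n)$-categories form a discrete space with $2^n$ points.
\end{example}

\begin{example}
Let $k$ be an ordinary commutative ring.
The splittings of $D(k)$ correspond to the idempotents of $k$, and $\Eq^\otimes(D(k),D(k))\simeq\Aut(k)$.
So the space of pointed automorphisms of the category $\Cat^{D(k)}$ of dg categories is discrete.
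Its points are the pairs consisting of an idempotent and an automorphism of $k$.
\end{example}

\end{document}
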